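\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tt}{\widetilde{\mathbb{T}}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ps}{\mathscr{P}}

\title[Central $L$-values, local polynomials, and Poincar\'e series]
{Central $L$-values and local polynomials via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Males, Mono, Rolen, and Wagner proved that a product of two twisted central
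$L$-values of a newform of square-free level is zero precisely when a suitable
Hecke polynomial sends one of Zagier's sums of powers of quadratic polynomials to
a constant. We give a short proof. By unfolding and Cauchy's theorem, the $n$-th
Fourier coefficient of Zagier's sum is half the trace of cycle integrals of the
$n$-th Poincar\'e series. This reduces the criterion directly to the
Waldspurger-type formula on which the original proof also rests. No locally
harmonic Maass forms, period polynomials, hyperbolic Poincar\'e series, or Bessel
functions are needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Motivation and previous work}
Fix a positive non-square discriminant, and add up the values at $x$ of all
integral quadratic polynomials of this discriminant that are positive at $x$ and
have negative leading coefficient. Zagier \cite{Zagier} discovered that the result
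does not depend on $x$. The same is true for the sum of the cubes. For fifth
powers it fails, and the obstruction is the cusp form of weight $12$.

Twisted versions of these sums detect the vanishing of central $L$-values.
Throughout, $k\geq2$ and $N\geq1$ are integers, and $D$, $D_0$ are fundamental
discriminants of sign $(-1)^k$ such that $\Delta\coloneqq DD_0$ is not a square.
Let $\Qc$ be the set of integral binary quadratic forms $Q=[a,b,c]$ of
discriminant $\Delta$ with $N\mid a$. We write $Q(x)=ax^2+bx+c$, and we let
$\chi$ be the genus character attached to $D_0$ (see Subsection \ref{sec:forms}).
The sum in question is
\begin{equation}\label{eq:P}
\Ps(x)=\Ps_{k,N,D,D_0}(x)\coloneqq
\sum_{\substack{Q=[a,b,c]\in\Qc\\ a<0<Q(x)}}\chi(Q)\,Q(x)^{k-1}.
\end{equation}
At rational $x$, it describes the boundary values of the local polynomial of a
locally harmonic Maass form in the sense of Bringmann, Kane, and Kohnen
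\cite{BKK}. Ehlen, Guerzhoy, Kane, and Rolen \cite{EGKR} used such forms to
obtain a vanishing criterion for one-dimensional spaces of weight $2$, and Kong
brought in Hecke operators to treat larger spaces (see the accounts in
\cite{Dom,MMRW}). Males, Mono, Rolen, and Wagner \cite{MMRW} gave a criterion for
all weights $2k\geq4$ and all square-free levels. Dombrowsky \cite{Dom} proved a
variant for odd levels.

\subsection{Previous work: discussion of the proofs}
Kohnen \cite[Corollary 3]{Kohnen} expressed the product of two twisted central
values of a newform $f$ through a trace $r(f)$ of cycle integrals. The proofs in
\cite{MMRW,Dom} take a formula of this kind as their input on $L$-values, and so
does ours. The task is to connect $r(f)$ with $\Ps$.

Both papers do this through the cusp form
$f_{k,N,D,D_0}(z)=\sum_{Q\in\Qc}\chi(Q)Q(z)^{-k}$. The argument of \cite{MMRW}
has three steps.
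\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item The trace $r(f)$ is written as a Petersson product of $f$ with
$f_{k,N,D,D_0}$, by \cite[Proposition 7]{Kohnen}.
\item The function $\Ps$ is expressed through the Eichler integral of
$f_{k,N,D,D_0}$. Two proofs are given, both following sketches in \cite{Zagier}.
The more direct one evaluates the Fourier coefficients of $\Ps$ as infinite
series of exponential sums and Bessel functions, and compares them with the
expansion in \cite[Proposition 2]{Kohnen}. The other uses period polynomials.
\item The Hecke action is moved from weight $2k$ to weight $2-2k$ through the
splitting of a locally harmonic Maass form.
\end{enumerate}
The proof in \cite{Dom} also uses (i) and this splitting. We replace all three
steps by one identity, whose proof evaluates no integral.

Dombrowsky reports an error in the proof given in a preprint version of
\cite{MMRW}. Our argument uses no result of either paper, so it also confirms the
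criterion independently.

\subsection{Main results}
For a prime $p\nmid N$, let $T_p$ be the usual Hecke operator on $S_{2k}(N)$. Its
counterpart of weight $2-2k$ acts on $1$-periodic functions on $\Q$ or $\R$ by
\[
(\widetilde T_ph)(x)\coloneqq
p^{1-2k}h(px)+\frac1p\sum_{j \bmod p}h\Big(\frac{x+j}{p}\Big).
\]
Given primes $p_1,\dots,p_m\nmid N$ and numbers $\alpha_1,\dots,\alpha_m\in\C$,
where $m\geq0$, put
\[
\T\coloneqq\prod_{i=1}^m(T_{p_i}-\alpha_i),\qquad
\Tt\coloneqq\prod_{i=1}^m\big(\widetilde T_{p_i}-p_i^{1-2k}\alpha_i\big),\qquad
M\coloneqq p_1\cdots p_m .
\]
We prove the following result, which is the main theorem of \cite{MMRW}.

\begin{thm}[{\cite[Theorem 1.2]{MMRW}}]\label{thm:main}
Let $N$ be square-free, and let $f\in S_{2k}(N)$ be a normalized newform with
Atkin--Lehner eigenvalues $w_\ell$. Suppose that $D$ and $D_0$ are squares modulo
$4N$, and that $\big(\frac D\ell\big)=\big(\frac{D_0}\ell\big)=w_\ell$ for every
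prime $\ell\mid N$. If $\T$ maps $S_{2k}(N)$ onto $\C f$, then
\[
L(f\otimes\chi_D,k)\,L(f\otimes\chi_{D_0},k)=0
\quad\Longleftrightarrow\quad
\Tt\Ps\text{ is constant on }\Q .
\]
\end{thm}

\begin{rmks}\
\begin{enumerate}[leftmargin=*]
\item In \cite{MMRW} the hypothesis on the image is worded in terms of $\Tt$. It
refers to the corresponding operator $\T$ on cusp forms, as in Sections 5 and 7
there.
\item For odd $N$, our proof does not use that $D$ and $D_0$ are squares modulo
$4N$. This hypothesis is absent from \cite{Dom} as well.
\end{enumerate}
\end{rmks}

The identity behind our proof involves the classical Poincar\'e series
$P_n\in S_{2k}(N)$ and the trace $r\colon S_{2k}(N)\to\C$. They are defined in
\eqref{eq:Pn} and \eqref{eq:r}.

\begin{thm}\label{thm:key}
For every level $N$, the series \eqref{eq:P} defines a continuous, even,
$1$-periodic function on $\R$, and
\[
\int_0^1\Ps(x)e^{2\pi inx}\,dx=\frac12\,r(P_n)\qquad(n\geq1).
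\]
\end{thm}

The reason is simple. After unfolding, both sides are sums of integrals of the
entire functions $e^{2\pi inz}Q(z)^{k-1}$ from one root of $Q$ to the other. The
path is a segment on the left and a semicircle on the right. Theorem
\ref{thm:main} follows because the $P_n$ span $S_{2k}(N)$.

\begin{rmks}\
\begin{enumerate}[leftmargin=*]
\item Each of the two unfoldings is known. The one on the real line is due to
Zagier \cite[Section 8]{Zagier} and is used in \cite[Section 4]{MMRW}. Unfolding
a Poincar\'e series along closed geodesics is standard, see for example
\cite{DIT}. For the relation between traces of cycle integrals and the forms
$f_{k,1,D,1}$, see also \cite{Stu}. For square-free $N$, an identity of the above
shape can be extracted from steps (i) and (ii). Our contribution is to match the
two unfoldings directly, which makes those steps unnecessary.
\item Continuity is what links the values of $\Ps$ on $\Q$ to its Fourier
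coefficients. For $k=2$, the trivial estimate does not even give convergence.
Zagier \cite{Zagier} deduced convergence from the constancy of his sum on $\Q$,
and Bengoechea \cite{Ben} proved it with continued fractions; see \cite{GS} for
weighted generalizations. We use a pigeonhole argument instead.
\end{enumerate}
\end{rmks}

The same argument describes $\Tt\Ps$ when it is not constant (compare
\cite[Theorem 1.3 and Corollary 1.4]{MMRW}).

\begin{cor}\label{cor:explicit}
In the setting of Theorem \ref{thm:main}, there is a constant $\kappa\neq0$,
independent of $D$ and $D_0$, such that for all $x\in\R$
\[
\Tt\Ps(x)=\prod_{i=1}^m\big(1+p_i^{1-2k}-p_i^{1-2k}\alpha_i\big)\int_0^1\Ps(u)\,du
+\kappa\,r(f)\sum_{n\geq1}\frac{a_f(n)}{n^{2k-1}}\cos(2\pi nx).
\]
\end{cor}

Section \ref{sec:prelim} states the facts that we take from the literature.
Theorem \ref{thm:key} is proved in Section \ref{sec:key}, and Theorem
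\ref{thm:main} and Corollary \ref{cor:explicit} in Section \ref{sec:main}.
Section \ref{sec:example} contains a numerical check, and Section
\ref{sec:questions} two questions.

\section*{Notation}
\begin{itemize}[leftmargin=*]
\item $e(z)\coloneqq e^{2\pi iz}$, and $\chi_D\coloneqq\big(\frac D\cdot\big)$.
\item $\Gamma\coloneqq\Gamma_0(N)/\{\pm1\}$, and $\Gamma_\infty$ is its subgroup
of translations.
\item $j(\gamma,z)$ is the usual automorphy factor, so that
$d(\gamma z)=j(\gamma,z)^{-2}dz$.
\item $S_{2k}(N)$ is the space of weight $2k$ cusp forms
$g=\sum_{n\geq1}a_g(n)e(nz)$ on $\Gamma_0(N)$. The Petersson product
$\langle\cdot,\cdot\rangle$ is not divided by the index.
\item $c_n(h)\coloneqq\int_0^1h(x)e(nx)\,dx$ for a continuous $1$-periodic
function $h$.
\item A term with index $n/p$ is zero unless $p\mid n$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Poincar\'e series and Hecke operators}
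We use some textbook facts, for which see \cite[Chapters 3 and 6]{Iwaniec}. For
$n\geq1$, the series
\begin{equation}\label{eq:Pn}
P_n(z)\coloneqq\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
j(\gamma,z)^{-2k}e(n\gamma z)
\end{equation}
converges absolutely and locally uniformly to an element of $S_{2k}(N)$, and
\begin{equation}\label{eq:petersson}
\langle g,P_n\rangle=\frac{(2k-2)!}{(4\pi n)^{2k-1}}\,a_g(n)
\qquad(g\in S_{2k}(N)).
\end{equation}
In particular, the $P_n$ span $S_{2k}(N)$. For $p\nmid N$, the operator $T_p$ is
self-adjoint and satisfies $a_{T_pg}(n)=a_g(np)+p^{2k-1}a_g(n/p)$. Hence
\eqref{eq:petersson} gives the first of the two relations
\begin{equation}\label{eq:hecke}
p^{1-2k}\,T_pP_n=P_{np}+p^{1-2k}P_{n/p},\qquad
c_n(\widetilde T_ph)=c_{np}(h)+p^{1-2k}c_{n/p}(h).
\end{equation}
The second follows from the definition of $\widetilde T_p$ by a change of
variables.

\subsection{Quadratic forms, genus characters, and cycle integrals}\label{sec:forms}
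The group $\Gamma$ acts on $\Qc$ by
$(Q\circ\gamma)(z)=j(\gamma,z)^2Q(\gamma z)$, with finitely many orbits. Since
$\Delta$ is not a square, every form of discriminant $\Delta$ has $a\neq0$.

If $\gcd(a,b,c,D_0)>1$, then $\chi(Q)\coloneqq0$. Otherwise
$\chi(Q)\coloneqq\big(\frac{D_0}{s}\big)$, where $s$ is any integer prime to
$D_0$ that is represented by $Q$ (see \cite{Kohnen}). If $\gcd(D_0,N)=1$, as in
Theorem \ref{thm:main}, this agrees with the level $N$ character of
\cite[Section I.2]{GKZ}. The function $\chi$ is $\Gamma$-invariant, and
\begin{equation}\label{eq:chi}
\chi(-Q)=(-1)^k\chi(Q),\qquad\chi([a,-b,c])=\chi([a,b,c]).
\end{equation}

Let $S_Q$ be the semicircle in the upper half-plane that runs from the root of
$Q$ at which $Q'>0$ to the root at which $Q'<0$. Thus $S_Q$ runs from left to
right if $a<0$, the path $S_{-Q}$ is the reverse of $S_Q$, and
$\gamma S_Q=S_{Q\circ\gamma^{-1}}$ as oriented paths. The stabilizer $\Gamma_Q$
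is generated by a hyperbolic element, and it has a compact fundamental arc
$I_Q\subset S_Q$. The trace of cycle integrals is the linear functional
\begin{equation}\label{eq:r}
r(g)\coloneqq\sum_{Q\in\Qc/\Gamma}\chi(Q)\int_{I_Q}g(z)Q(z)^{k-1}\,dz
\qquad(g\in S_{2k}(N)).
\end{equation}

\subsection{Work of Kohnen and of Longo, Martin, and Hu}
The following known result is our only input on $L$-values.

\begin{prop}\label{prop:kohnen}
Let $N$, $f$, $D$, and $D_0$ be as in Theorem \ref{thm:main}. Then
$L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k)=0$ if and only if $r(f)=0$.
\end{prop}

For odd $N$, this is immediate from \cite[Corollary 3]{Kohnen}, which states that
\begin{equation}\label{eq:kohnen}
\Delta^{k-\frac12}L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k)
=\frac{(2\pi)^{2k}}{4^{\nu}\,(k-1)!^2}\,|r(f)|^2 .
\end{equation}
Here $\nu$ is the number of primes dividing $N$, and $D$, $D_0$ need not be
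squares modulo $4N$. In \cite{MMRW}, the same formula is used for even $N$, with
the remark that Kohnen's parity assumption is not needed. A reader who accepts
that remark may go on to Section \ref{sec:key}. For completeness, we derive the
even case from a published statement.

Longo, Martin, and Hu \cite[Section 3]{LMH}, building on \cite{MW,Popa}, prove
the following. Let $f\in S_{2k}(N)$ be a newform, and let $F$ be a real quadratic
field of discriminant $d$ in which all primes dividing $N$ split. Let $t\geq1$ be
prime to $dN$, and let $\psi$ be a primitive character of the narrow ring class
group of $F$ of conductor $t$. Fix $\rho$ with $\rho^2\equiv dt^2\pmod{4N}$, and
identify this group with the set of $\Gamma$-classes of primitive forms $[a,b,c]$
of discriminant $dt^2$ with $N\mid a$ and $b\equiv\rho\pmod{2N}$. Then the
central value $L(f/F,\psi,k)$ is a non-zero multiple of $|r_\rho|^2$, where
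$r_\rho\coloneqq\sum_Q\psi^{-1}(Q)\int_{I_Q}f(z)Q(z)^{k-1}dz$ and $Q$ runs over
these classes.

\begin{proof}[Proof of Proposition \ref{prop:kohnen} for even $N$]
The hypotheses force $w_\ell=1$ for all $\ell\mid N$, and $D$, $D_0$ are odd and
hence square-free. Put $t=\gcd(D,D_0)$ and $d=\Delta/t^2$. Then $d$ is the
discriminant of $F=\Q(\sqrt\Delta)$, all $\ell\mid N$ split in $F$, and
$\gcd(t,dN)=1$. The content of any $Q\in\Qc$ divides $t$, so $\chi$ vanishes on
imprimitive forms. On primitive forms, $\chi$ is the ring class character $\psi$
belonging to $F(\sqrt{D_0})/F$. This character induces to
$\chi_D\oplus\chi_{D_0}$. Hence its conductor has norm $\Delta/d=t^2$, so that it
is primitive, and
$L(f/F,\psi,s)=L(f\otimes\chi_D,s)L(f\otimes\chi_{D_0},s)$. Finally,
$r(f)=\sum_\rho r_\rho$, summed over the $2^\nu$ admissible residues $\rho$
modulo $2N$. The Atkin--Lehner involutions permute these residues transitively
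and preserve $\chi$ \cite[Sections I.1 and I.2]{GKZ}, and they fix $f$. Therefore
$r(f)=2^\nu r_\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

We first show that the forms contributing to \eqref{eq:P} are sparse.

\begin{lemma}\label{lem:sparse}
Let $x\in\R$ and $A\geq1$. The number of $Q\in\Qc$ with $A\leq-a<2A$ and $Q(x)>0$
is bounded in terms of $\Delta$ alone, and each of them satisfies
$Q(x)\leq\Delta/(4A)$.
\end{lemma}

\begin{proof}
Consider the linear map $v(Q)=(v_1,v_2,v_3)\coloneqq(a/A,\,Q'(x),\,AQ(x))$. The
discriminant of any form equals $v_2^2-4v_1v_3$. So the forms in question are
mapped into the box
\[
[-2,-1]\times\big[-\sqrt\Delta,\sqrt\Delta\,\big]\times[0,\Delta/4],
\]
which proves the second claim. Cover the box by cubes of side $\frac13$. If
$v(Q_1)$ and $v(Q_2)$ lie in the same cube, then the discriminant of $Q_1-Q_2$ is
an integer of absolute value at most $\frac59$, so it is zero. After a
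substitution in $\mathrm{SL}_2(\Z)$, we therefore have $Q_1-Q_2=[0,0,*]$. Now
$Q_1$ and $Q_2$ have the same $a\neq0$, the same $b$, and the same discriminant,
so they are equal. Thus each cube accounts for at most one form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $\Qc^-$ be the set of $Q\in\Qc$ with $a<0$, so that
\[
\Ps(x)=\sum_{Q\in\Qc^-}\chi(Q)\max(0,Q(x))^{k-1}.
\]
The terms with $2^i\leq-a<2^{i+1}$ form a locally finite sum of continuous
functions, because $Q(x)>0$ implies $|2ax+b|<\sqrt\Delta$. By Lemma
\ref{lem:sparse}, their absolute values add up to $O(2^{-i(k-1)})$, uniformly in
$x$. Hence $\Ps$ is continuous and may be integrated term by term. It is even by
\eqref{eq:chi}, and it is $1$-periodic since $\chi$ is
$\Gamma_\infty$-invariant.

Fix $n\geq1$ and put $\omega_Q\coloneqq e(nz)Q(z)^{k-1}dz$. The group
$\Gamma_\infty$ acts freely on $\Qc^-$, and collecting the translates of each
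form gives
\begin{equation}\label{eq:left}
c_n(\Ps)=\sum_{Q\in\Qc^-/\Gamma_\infty}\chi(Q)\int_{\{x\in\R\,:\,Q(x)>0\}}\omega_Q
=\sum_{Q\in\Qc^-/\Gamma_\infty}\chi(Q)\int_{S_Q}\omega_Q .
\end{equation}
The second equality is Cauchy's theorem: $\omega_Q$ is entire, and both paths
lead from the smaller root of $Q$ to the larger one.

On the other hand, we may integrate \eqref{eq:Pn} term by term over the compact
arc $I_Q$, and the resulting series converges absolutely. Taking $\gamma z$ as
the new variable, we get
\[
\int_{I_Q}P_n(z)Q(z)^{k-1}dz
=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\ \int_{\gamma I_Q}\omega_{Q\circ\gamma^{-1}}
=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma/\Gamma_Q}\
\int_{S_{Q\circ\gamma^{-1}}}\omega_{Q\circ\gamma^{-1}} .
\]
In the last step we used that the $\Gamma_Q$-translates of $I_Q$ tile $S_Q$, and
that $\Gamma_Q$ acts freely on $\Gamma_\infty\backslash\Gamma$ because it has no
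parabolic elements. The forms $Q\circ\gamma^{-1}$ in the last sum represent each
$\Gamma_\infty$-class in the $\Gamma$-orbit of $Q$ exactly once. Summing over the
orbits yields
\begin{equation}\label{eq:right}
r(P_n)=\sum_{Q\in\Qc/\Gamma_\infty}\chi(Q)\int_{S_Q}\omega_Q .
\end{equation}
Replacing $Q$ by $-Q$ multiplies $\chi(Q)$ by $(-1)^k$, multiplies $\omega_Q$ by
$(-1)^{k-1}$, and reverses $S_Q$. So $Q$ and $-Q$ contribute equally, and
\eqref{eq:right} is twice \eqref{eq:left}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:explicit}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a continuous periodic function $h$ and a linear functional $\lambda$
on $S_{2k}(N)$ satisfy $c_n(h)=\lambda(P_n)$ for all $n\geq1$. By
\eqref{eq:hecke}, the same then holds for the function
$(\widetilde T_p-p^{1-2k}\alpha)h$ and the functional
$p^{1-2k}\lambda\circ(T_p-\alpha)$. Starting from Theorem \ref{thm:key} and
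applying this $m$ times, we obtain
\begin{equation}\label{eq:final}
c_n(\Tt\Ps)=\tfrac12M^{1-2k}\,r(\T P_n)\qquad(n\geq1).
\end{equation}
Like $\Ps$, the function $\Tt\Ps$ is continuous, even, and $1$-periodic. So it is
constant on $\Q$ if and only if it is constant on $\R$, and this holds if and
only if \eqref{eq:final} vanishes for all $n\geq1$. The forms $\T P_n$ span
$\T S_{2k}(N)=\C f$, so the last condition says that $r(f)=0$. Proposition
\ref{prop:kohnen} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Write $\T P_n=\beta_nf$ and $\T f=\mu f$. The $T_p$ are self-adjoint and the
$a_f(n)$ are real, so \eqref{eq:petersson} gives
\[
\beta_n\langle f,f\rangle=\langle\T P_n,f\rangle=\mu\langle P_n,f\rangle
=\mu\,\frac{(2k-2)!}{(4\pi n)^{2k-1}}\,a_f(n).
\]
Some $\beta_n$ is non-zero, and hence $\mu\neq0$. Put
$\kappa\coloneqq\mu\,(2k-2)!\,(4\pi M)^{1-2k}/\langle f,f\rangle$. The series in
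the corollary converges absolutely, by the standard bound
$\sum_{n\leq X}|a_f(n)|\ll X^{k+\frac12}$ \cite[Chapter 5]{Iwaniec}. Both sides
of the asserted identity are thus continuous and even. Their Fourier coefficients
agree for $n\geq1$ by \eqref{eq:final}, and for $n=0$ by the second relation in
\eqref{eq:hecke}.
\end{proof}

\section{A numerical example}\label{sec:example}

We test Corollary \ref{cor:explicit} against the data in \cite[Section 7]{MMRW}
for $k=2$, $N=7$, and $D_0=29$. The space $S_4(7)$ is spanned by one newform $f$,
so we may take $m=0$. Write $\Ps_D$ for $\Ps_{2,7,D,29}$. By the corollary and
\eqref{eq:kohnen}, the non-constant parts of $\Ps_{57}$ and $\Ps_{44}$ are
proportional, and the square of their ratio is
\[
\Big(\frac{57}{44}\Big)^{3/2}\frac{L(f\otimes\chi_{57},2)}{L(f\otimes\chi_{44},2)}
=\Big(\frac{57}{44}\Big)^{3/2}\,\frac{0.273074\ldots}{1.610549\ldots}\approx0.2500 .
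\]
Indeed, the following values from \cite[Table 1]{MMRW} all satisfy
$\Ps_{44}(x)+2\Ps_{57}(x)=1008$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
x & 1/2 & 1/3 & 1/5 & 1/9\\ \hline
\Ps_{44}(x) & 168 & 560/3 & 5376/25 & 17920/81\\
\Ps_{57}(x) & 420 & 1232/3 & 9912/25 & 31864/81
\end{array}
\]

\section{Questions for future work}\label{sec:questions}

\begin{enumerate}[leftmargin=*]
\item For $k=1$, the series \eqref{eq:Pn} is not absolutely convergent, and Lemma
\ref{lem:sparse} no longer makes \eqref{eq:P} converge at irrational points. Is
there a regularized form of Theorem \ref{thm:key} that recovers the criterion of
\cite{EGKR}?
\item If $\Delta$ is a square, the geodesics $S_Q$ end at cusps and forms with
$a=0$ appear. Which correction terms does Theorem \ref{thm:key} need in this
case? Taking $D=D_0$ would then give a criterion for a single central value.
\end{enumerate}

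\end{document}
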